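\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cliques}{\textup{cliques}}

\title{A Short Proof of Wood's Theorem on\\ Cliques in $K_t$-minor-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-cliques can an $n$-vertex graph have if it contains no $K_t$-minor? For $t\leq 9$, Wood deduced the exact answer from the known case $k=2$, by an analysis that splits according to $t$ and $k$. This paper gives a short deduction that treats all values together, including the exceptional ones. The maximum total number of cliques follows in a few lines.
\end{abstract}

\section{Introduction}

In several classes of graphs, a graph with the most edges also has the most cliques of every size. For graphs with no $K_t$-subgraph, this follows from the theorems of Tur\'an \cite{Turan} and Zykov \cite{Zykov}. Among planar graphs, a single triangulation attains the maximum numbers of edges, triangles \cite{HS} and $4$-cliques \cite{Wood07}.

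This paper concerns graphs with no $K_t$-minor. Bounds on their number of cliques have been used in enumeration \cite{NSTW} and in the design of algorithms \cite{RW}. For large $t$, a sequence of improvements \cite{FOT,LO} led to the asymptotic results of Fox and Wei \cite{FW} for all cliques, and of Shi and Wei \cite{SW} for cliques of a given size. For $t\leq 9$, Wood \cite{Wood16} found the exact values. Our aim is a simpler proof of his result.

We write $\cliques(G,k)$ for the number of $k$-vertex cliques of $G$, and $\cliques(G)$ for the number of all cliques, including the empty one. Their maxima over $n$-vertex $K_t$-minor-free graphs are $\cliques(n,t,k)$ and $\cliques(n,t)$. For $t>k\geq1$, define
$$f(n,t,k):=\binom{t-2}{k}+\binom{t-2}{k-1}(n-t+2)=\binom{t-2}{k-1}\left(n-\frac{(k-1)(t-1)}{k}\right).$$

The lower bounds come from one graph. For $n\geq t-2$, join every vertex of $K_{t-2}$ to every vertex of an independent set of size $n-t+2$. There is no $K_t$-minor, since two of its branch sets would lie in the independent set. This graph has $f(n,t,k)$ cliques of size $k$, and $2^{t-2}(n-t+3)$ cliques altogether. Thus
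\begin{align}
\cliques(n,t,k)&\geq f(n,t,k),\label{Lower}\\
\cliques(n,t)&\geq 1+\sum_{k=1}^{t-1}f(n,t,k)=2^{t-2}(n-t+3).\label{LowerTotal}
\end{align}

As in \cite{Wood16}, the upper bounds start from the case $k=2$, which we do not reprove. To state it, say that $G$ is \emph{pasted} from $G_1$ and $G_2$ on an $r$-clique if $G=G_1\cup G_2$ and $G_1\cap G_2\cong K_r$. The \emph{$(H,r)$-cockades} are the graphs built from copies of $H$ by repeated pasting on $r$-cliques. Call a graph \emph{$t$-exceptional} if
\begin{itemize}
\item $t=8$ and it is a $(K_{2,2,2,2,2},5)$-cockade, or
\item $t=9$ and it is a $(K_{1,2,2,2,2,2},6)$-cockade or is isomorphic to $K_{2,2,2,3,3}$.
\end{itemize}
The next theorem is due to Dirac \cite{Dirac} for $t\leq5$, Mader \cite{Mader} for $t\in\{6,7\}$, J{\o}rgensen \cite{Jorgensen} for $t=8$, and Song and Thomas \cite{ST} for $t=9$. It is the only result that we assume.

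\begin{thm}[\cite{Dirac,Mader,Jorgensen,ST}]\label{Edges}
Let $3\leq t\leq9$. A $K_t$-minor-free graph with $n\geq t-2$ vertices has at most $f(n,t,2)=(t-2)n-\binom{t-1}{2}$ edges, unless it is $t$-exceptional. Each $t$-exceptional graph is $K_t$-minor-free and has exactly one edge more than this bound.
\end{thm}

We prove the following two theorems.

\begin{thm}[Wood \cite{Wood16}]\label{Main}
Let $3\leq t\leq 9$ and $1\leq k\leq t-1$ and $n\geq t-2$. Then $\cliques(n,t,k)=f(n,t,k)$, apart from the following cases, where $\cliques(n,t,k)=f(n,t,k)+1$:
\begin{itemize}
\item $(t,k)=(8,2)$ and $n\equiv0\pmod 5$;
\item $(t,k)=(9,2)$, and $n\equiv1\pmod 5$ or $n=12$;
\item $(t,k)=(9,3)$ and $n=11$.
\end{itemize}
\end{thm}

\begin{thm}[Wood \cite{Wood16}]\label{Total}
If $3\leq t\leq9$ and $n\geq t-2$, then $\cliques(n,t)=2^{t-2}(n-t+3)$.
\end{thm}

Wood's proof passes from a graph to its neighbourhoods within the class of minor-free graphs, so the exceptional graphs reappear during the induction. It counts the cliques in cockades and treats $t\leq7$, $t=8$ and $t=9$ in turn. Triangles in $K_9$-minor-free graphs need a further five-case argument and a lemma on $6$-connected graphs.

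We instead run the induction over graphs all of whose subgraphs satisfy the edge bound (Section~\ref{SecSparse}). In this class there are no exceptions for any $t$, and after a rescaling the inductive step is a one-line inequality. Every remaining graph contains one of three fixed graphs, and either equals it or has a small separating clique (Section~\ref{SecMinor}). No cockade counts or connectivity reductions are needed, and triangles require no separate argument.

Two of the tools are borrowed. Deleting a vertex of low degree, and otherwise summing over neighbourhoods, is the method of \cite[Theorem~7]{Wood16}, where the summation is credited to Fomin, Oum and Thilikos \cite{FOT}. The same summation is known for simplicial complexes as the McMullen--Perles--Walkup reduction; see \cite[Remark~8.1]{BD}. Obtaining a separating clique from an edge-maximal subgraph is standard, and is used in \cite[Lemma~15]{Wood16}.

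Graphs are finite and simple. The subgraph of $G$ induced by the neighbours of a vertex $v$ is denoted by $G(v)$.

\section{Deleting and Pasting}

With $t$ understood, the \emph{surplus} of a graph $G$ on any number $n\geq0$ of vertices is
$$s_k(G):=\cliques(G,k)-f(n,t,k).$$
Note that $s_1(G)=0$ and $s_k(K_{t-2})=0$.

\begin{lem}\label{Reduce}
Let $t>k\geq2$ and $b:=\binom{t-3}{k-2}$.
\begin{enumerate}
\item[(a)] If $v$ is a vertex of $G$ with $\deg(v)\leq t-3$, then $s_k(G)\leq s_k(G-v)-b$.
\item[(b)] If $G$ is pasted from $G_1$ and $G_2$ on an $r$-clique with $0\leq r\leq t-3$, then $s_k(G)\leq s_k(G_1)+s_k(G_2)-b$.
\end{enumerate}
\end{lem}

\begin{proof}
Deleting $v$ destroys at most $\binom{t-3}{k-1}$ cliques of size $k$, and lowers $f$ by $\binom{t-2}{k-1}=\binom{t-3}{k-1}+b$. This proves (a). Since $f$ is affine in $n$, inclusion--exclusion in (b) gives $s_k(G)=s_k(G_1)+s_k(G_2)-s_k(K_r)$. Deleting vertices from $K_{t-2}$ one at a time and applying (a) shows that $s_k(K_r)\geq b$.
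\end{proof}

\section{Sparse Graphs}\label{SecSparse}

Call a graph \emph{$t$-sparse} if each subgraph with $h\geq t-2$ vertices has at most $(t-2)h-\binom{t-1}{2}$ edges. If $t\geq3$ and $G$ is $t$-sparse, then each neighbourhood $G(v)$ is $(t-1)$-sparse. Indeed, let $H\subseteq G(v)$ have $h\geq t-3$ vertices. Adding $v$ and its $h$ edges to $H$ gives a subgraph of $G$, so
$$|E(H)|\leq(t-2)(h+1)-\binom{t-1}{2}-h=(t-3)h-\binom{t-2}{2}.$$

The next theorem does not involve minors and holds for all $t$.

\begin{thm}\label{Sparse}
If $t>k\geq1$ and $G$ is a $t$-sparse graph with $n\geq t-2$ vertices, then $s_k(G)\leq0$.
\end{thm}

\begin{proof}
For $0\leq j\leq t-1$, put $p_j:=\cliques(G,j)/\binom{t-1}{j}$. Then $p_0=1$ and $p_1=\frac{n}{t-1}$, and $f(n,t,k)/\binom{t-1}{k}=kp_1-(k-1)$. So the claim is equivalent to
\begin{equation}\label{Line}
p_k-p_0\leq k(p_1-p_0).
\end{equation}

We use induction on $n$, for all $t$ and $k$ at once. The cases $k=1$ and $n=t-2$ are immediate, so let $k\geq2$ and $n\geq t-1$. If some vertex $v$ has degree at most $t-3$, then $s_k(G)\leq s_k(G-v)\leq0$ by Lemma~\ref{Reduce}(a) and induction.

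Otherwise, each $G(v)$ is a $(t-1)$-sparse graph with at least $t-2$ and fewer than $n$ vertices. Put $q_j(v):=\cliques(G(v),j)/\binom{t-2}{j}$ for $0\leq j\leq t-2$. By induction, with $t-1$ and $k-1$ in place of $t$ and $k$,
\begin{equation}\label{Local}
q_{k-1}(v)-q_0(v)\leq(k-1)\big(q_1(v)-q_0(v)\big).
\end{equation}
Counting each $(j+1)$-clique at each of its vertices, and using $(j+1)\binom{t-1}{j+1}=(t-1)\binom{t-2}{j}$, we get $\sum_v q_j(v)=(t-1)p_{j+1}$. So summing \eqref{Local} over $v$ just shifts the indices:
$$p_k-p_1\leq(k-1)(p_2-p_1)\leq(k-1)(p_1-p_0).$$
The second inequality is \eqref{Line} for $k=2$, which holds because $G$ is $t$-sparse. Adding $p_1-p_0$ to both sides gives \eqref{Line}.
\end{proof}

\section{\boldmath $K_t$-minor-free Graphs with $t\leq9$}\label{SecMinor}

We now deal with all $k\geq3$.

\begin{thm}\label{Upper}
Let $3\leq k<t\leq9$, and let $G$ be a $K_t$-minor-free graph with $n\geq t-2$ vertices. Then $s_k(G)\leq0$, unless $(t,k)=(9,3)$ and $G\cong K_{1,2,2,2,2,2}$, in which case $s_k(G)=1$.
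\end{thm}

\begin{proof}
Fix $t$ and $k$, and use induction on $n$. By Theorem~\ref{Sparse}, we may assume that $G$ is not $t$-sparse. By Theorem~\ref{Edges}, some subgraph of $G$ is $t$-exceptional. Hence $G$ has a subgraph $X$ from the table below, with the value of $t$ shown. The entries are $\cliques(X,k)$, followed in brackets by $f(|V(X)|,t,k)$. They are computed from the fact that $\cliques(K_{n_1,\dots,n_c},k)$ is the coefficient of $z^k$ in $\prod_i(1+n_iz)$.
\begin{center}
\begin{tabular}{clcccc}
\hline
$t$ & $X$ & $k=3$ & $k=4$ & $k=5$ & $k=6$\\
\hline
8 & $K_{2,2,2,2,2}$ & 80 (80) & 80 (95) & 32 (66) & 0 (25)\\
9 & $K_{1,2,2,2,2,2}$ & 120 (119) & 160 (175) & 112 (161) & 32 (91)\\
9 & $K_{2,2,2,3,3}$ & 134 (140) & 156 (210) & 72 (196) & 0 (112)\\
\hline
\end{tabular}
\end{center}
Every clique of $X$ has at most $t-3\leq6$ vertices, so the table shows that $X$ satisfies the theorem. Assume therefore that $G\neq X$.

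If $x$ and $y$ are distinct non-adjacent vertices of $X$, then $X+xy$ exceeds the bound in Theorem~\ref{Edges} by two edges, and so has a $K_t$-minor. In particular, $X$ is an induced subgraph of $G$, and $V(X)\neq V(G)$. Let $A$ be the vertex set of a component of $G-V(X)$, and let $S$ be the set of vertices of $X$ with a neighbour in $A$. Any two vertices $x,y\in S$ are adjacent, since otherwise a path through $A$ would make $X+xy$ a minor of $G$. Thus $S$ is a clique of $X$, and $|S|\leq t-3$.

Let $b:=\binom{t-3}{k-2}$. By induction, each subgraph of $G$ with at least $t-2$ and fewer than $n$ vertices has surplus at most $b/2$, because the only possible positive surplus is $1$, and then $b=6$.

If $|A\cup S|\leq t-2$, then any $v\in A$ has degree at most $t-3$, and Lemma~\ref{Reduce}(a) gives $s_k(G)\leq b/2-b<0$. Otherwise $G$ is pasted on $S$ from $G[A\cup S]$ and $G-A$, each of which has at least $t-2$ and fewer than $n$ vertices. Then Lemma~\ref{Reduce}(b) gives $s_k(G)\leq b/2+b/2-b=0$.
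\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The case $k=1$ is trivial. For $k\geq3$, combine \eqref{Lower} with Theorem~\ref{Upper}, noting that $K_{1,2,2,2,2,2}$ has $11$ vertices and no $K_9$-minor. For $k=2$, combine \eqref{Lower} with Theorem~\ref{Edges}. Each further copy of $H$ in a cockade adds five vertices, so the $8$-exceptional graphs have orders $10,15,20,\dots$, and the $9$-exceptional graphs have orders $11,16,21,\dots$ and $12$.
\end{proof}

\section{Total Number of Cliques}

An exceptional graph has no large cliques, and this more than cancels its positive surpluses.

\begin{proof}[Proof of Theorem~\ref{Total}]
Let $G$ be a $K_t$-minor-free graph with $n\geq t-2$ vertices. By \eqref{LowerTotal}, it suffices to show that $\sum_{k=2}^{t-1}s_k(G)\leq0$. If $G$ is not $t$-exceptional, then no term is positive, by Theorems~\ref{Edges} and~\ref{Upper}. If $G$ is $t$-exceptional, then the same theorems show that the positive terms sum to at most $2$. In this case $G$ has at least $t+2$ vertices and no $(t-1)$-clique, so $s_{t-1}(G)=-(n-t+2)\leq-4$, and the sum is negative.
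\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} B. Bagchi and B. Datta. Lower bound theorem for normal pseudomanifolds. \emph{Expo. Math.} 26:327--351, 2008. arXiv:0802.3747.

\bibitem{Dirac} G. A. Dirac. Homomorphism theorems for graphs. \emph{Math. Ann.} 153:69--80, 1964.

\bibitem{FOT} F. V. Fomin, S. Oum and D. M. Thilikos. Rank-width and tree-width of $H$-minor-free graphs. \emph{European J. Combin.} 31:1617--1628, 2010.

\bibitem{FW} J. Fox and F. Wei. On the number of cliques in graphs with a forbidden minor. \emph{J. Combin. Theory Ser. B} 126:175--197, 2017. arXiv:1603.07056.

\bibitem{HS} S. L. Hakimi and E. F. Schmeichel. On the number of cycles of length $k$ in a maximal planar graph. \emph{J. Graph Theory} 3:69--86, 1979.

\bibitem{Jorgensen} L. K. J{\o}rgensen. Contractions to $K_8$. \emph{J. Graph Theory} 18:431--448, 1994.

\bibitem{LO} C. Lee and S. Oum. Number of cliques in graphs with a forbidden subdivision. \emph{SIAM J. Discrete Math.} 29:1999--2005, 2015. arXiv:1407.7707.

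\bibitem{Mader} W. Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.} 178:154--168, 1968.

\bibitem{NSTW} S. Norine, P. Seymour, R. Thomas and P. Wollan. Proper minor-closed families are small. \emph{J. Combin. Theory Ser. B} 96:754--757, 2006.

\bibitem{RW} B. Reed and D. R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. \emph{ACM Trans. Algorithms} 5(4):39, 2009.

\bibitem{SW} R. Shi and F. Wei. Extremal number of cliques of given orders in graphs with a forbidden clique minor. arXiv:2408.12082, 2024.

\bibitem{ST} Z.-X. Song and R. Thomas. The extremal function for $K_9$ minors. \emph{J. Combin. Theory Ser. B} 96:240--252, 2006.

\bibitem{Turan} P. Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok} 48:436--452, 1941.

\bibitem{Wood07} D. R. Wood. On the maximum number of cliques in a graph. \emph{Graphs Combin.} 23:337--352, 2007. arXiv:math/0602191.

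\bibitem{Wood16} D. R. Wood. Cliques in graphs excluding a complete graph minor. \emph{Electron. J. Combin.} 23(3):P3.18, 2016. arXiv:1511.04655.

\bibitem{Zykov} A. A. Zykov. On some properties of linear complexes (in Russian). \emph{Mat. Sbornik N.S.} 24(66):163--188, 1949.

\end{thebibliography}
\end{document}
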